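\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\Sm{\mathcal S}
\def\bb{\mathbf b}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Markov folk theorem for spatial externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deterministic differential games in which three or more jurisdictions on a circle control the sources of a semilinear diffusion equation. We prove a folk theorem for stationary Markov Perfect Equilibria that holds at every discount rate. Every regular value function that is strictly feasible and strictly individually rational is a uniform limit of values of exact equilibria in continuous pure feedbacks, and the weak forms of these conditions are necessary. It follows that pollution games with nonlinear decay, nonlinear damages and a large emission capacity have Markov Perfect Equilibria. In the linear game of Boucekkine, Fabbri, Federico and Gozzi, with a capacity bound, we determine the closure of the set of equilibrium payoffs. If the first best is individually rational, some equilibria stay arbitrarily close to it at all dates. The proofs use convex integration.
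\end{abstract}
\maketitle

\noindent\textbf{Key words}: Spatial externalities, differential games in infinite dimension, Markov Perfect Equilibrium, folk theorem, convex integration.

\smallskip
\noindent\textbf{JEL classification}: C73, C61, Q53, R12.

\section{Introduction}
A jurisdiction whose pollution diffuses across its borders bears only part of the resulting damage. Boucekkine, Fabbri, Federico and Gozzi (2022), hereafter BFFG, model this as a differential game driven by a parabolic equation. They formulate a nonlinear class of such games and point out that no theory covers it. They then solve a case that is linear in the pollution stock. Its open loop equilibrium is Markov perfect, is unique within a class of affine feedbacks, and displays excessive emissions that peak at the borders.

This leaves two questions. Do Markov Perfect Equilibria (MPE) exist when the game is nonlinear in the stock? And which outcomes do they support when feedbacks need not be affine? The second question decides whether free riding is a necessary consequence of decentralization.

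We address both with one result, Theorem \ref{th:main}. A candidate value function defines a static game at each state. If zero is a strictly feasible and strictly individually rational payoff vector in each of these games, then the candidate is a uniform limit of values of exact stationary MPE. Conversely, every regular function that is such a limit satisfies the weak forms of the two conditions. The discount rates are arbitrary and may differ across players. No symmetry is needed, and no convexity or smallness of the terms involving the state.

We draw two consequences. First, with nonlinear decay and damages, equilibria exist when the emission capacity is large, and they approximate the payoffs of any given interior stationary policy (Theorem \ref{th:nonlinear}). Second, in the game of BFFG the equilibrium payoffs are dense in the feasible and individually rational set (Theorem \ref{th:linear}). In particular, the border effect is a feature of one equilibrium, and other equilibria nearly eliminate it.

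The results have three limits. We need at least three players. Emissions are bounded, and the state space is a compact set invariant under every play. Finally, our feedbacks are continuous but need not be Lipschitz. We therefore do not claim uniqueness of closed loop trajectories, which BFFG include in their definition of admissibility. We prove instead that trajectories exist and that the equilibrium conditions hold along all of them.

\subsection*{Relation to the existing literature}
The spatial equilibria of BFFG and of de Frutos et al.\ (2021) rest on linearity in the state, as does the method of Boucekkine et al.\ (2025). De Frutos and Mart\'in-Herr\'an (2019) compute equilibria of a spatially discretized model. Fuhrman and Hu (2007) obtain equilibria of infinite dimensional games in the presence of noise. We know of no earlier existence theorem for MPE of deterministic diffusion games with nonlinear decay and damages. Even in finite dimension, the Hamilton--Jacobi system of a deterministic game is typically ill posed (Bressan and Shen, 2004).

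With one state variable, nonlinear feedbacks are known to produce many equilibria (Tsutsui and Mino, 1990). Dockner and Long (1993) use them to approach the efficient steady state as the discount rate vanishes; see Rowat (2007) on the domain of such strategies. Jaakkola and Wagener (2026) find all symmetric equilibria of a one-stock climate game with discontinuous strategies. Our state is infinite dimensional, the players are heterogeneous, and near efficiency is reached at a fixed discount rate.

Folk theorems with threats or memory are classical (Tolwinski et al., 1986). The closest is that of Averboukh (2015), for two players in finite dimension. Our conditions are the analogues of his. His strategies carry an auxiliary memory and are equilibria in the limit of fine sampling, whereas ours depend on the current stock only and are exact. Our proof adapts the convex integration of Nash (1954) and Gromov (1986). It also borrows from Fudenberg et al.\ (1994) the idea of enforcing actions by transfers along a hyperplane, with a separate treatment of coordinate hyperplanes.

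\medskip
Section 2 sets up the game and Section 3 states the folk theorem. Sections 4 and 5 treat the nonlinear and the linear pollution game. Section 6 concludes. The proofs are in the Appendices.

\section{A general framework for nonlinear games with spatial externalities}
Let $S^1=\R/2\pi\mathbb Z$. We write $H^s$ for the Sobolev spaces on $S^1$ and $\ip{\cdot}{\cdot}$ for the $L^2$ pairing. There are $N\ge3$ players. Their territories $M_1,\dots,M_N$ are disjoint nonempty open intervals, with union $M$. An emission \emph{profile} is a measurable function $n$ that vanishes outside $M$ and satisfies $\underline n\le n\le\overline n$ on $M$, where $\underline n<\overline n$ are bounded and measurable. Player $j$ chooses the restriction $n_j$ of $n$ to $M_j$. Given $\sigma>0$ and $\rho_j>0$, the state equation and the payoffs are
\begin{gather}
\partial_tp=\A(p)+n(t),\qquad p(0)=p_0,\qquad \A(p):=\sigma p_{xx}+F(p),\label{SE}\\
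J_j=\int_0^\infty e^{-\rho_jt}\Big(\int_{M_j}U(x,n(t,x))\,dx-D_j(p(t))\Big)dt.
\end{gather}

\begin{Assumption}\label{ass}
\begin{enumerate}
\item[]
\item[(i)] $F:H^1\to L^2$ and $D_j:H^1\to\R$ are continuous.
\item[(ii)] The state space $K\subset H^1$ is closed, and the Fourier coefficients of its elements satisfy $\sup_{p\in K}\sup_k(1+k^2)|\hat p_k|<\infty$. For each $p_0\in K$ and each measurable path of profiles, \eqref{SE} has a unique solution in $C(\R_+;H^1)$, and this solution stays in $K$.
\item[(iii)] $U$ is measurable and bounded above, and $U(x,\cdot):[\underline n(x),\overline n(x)]\to[-\infty,\infty)$ is continuous and strictly concave. There is an open interval $P$ such that
\[
\tau\mapsto\nu(x,\tau):=\arg\max_n\{U(x,n)-\tau n\}
\]
is a $C^2$ bijection from $P$ onto $(\underline n(x),\overline n(x))$. The functions $U(x,\nu)$, $\nu_\tau$, $1/\nu_\tau$ and $\nu_{\tau\tau}$ are bounded on $M\times I$ for each compact $I\subset P$.
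\end{enumerate}
\end{Assumption}

The equation is understood in integrated form in $H^{-1}$. By (ii), $K$ is compact in $H^1$. The Fourier bound is the regularity that diffusion produces from bounded sources. For a function $\tau$ on $M$, we write $\nu(\tau)$ for the profile $x\mapsto\nu(x,\tau(x))$.

\begin{Definition}\label{def:MPE}
A Borel map $\phi=(\phi_1,\dots,\phi_N)$ from $K$ to the set of profiles is a \emph{stationary MPE with value} $V:K\to\R^N$ if, for every $p_0\in K$:
\begin{enumerate}
\item[(a)] equation \eqref{SE} with $n(t)=\phi(p(t))$ has a solution, and every solution gives $J=V(p_0)$;
\item[(b)] for every $j$ and every measurable path $n_j(\cdot)$, equation \eqref{SE} with $n(t)=(n_j(t),\phi_{-j}(p(t)))$ has a solution, and every solution gives $J_j\le V_j(p_0)$.
\end{enumerate}
The MPE is \emph{continuous} if $\phi:K\to L^\infty$ is continuous.
\end{Definition}

Quantifying over all solutions follows Bressan and Priuli (2006). No deviation is excluded for lack of a solution, and the deviator may pick the solution he prefers. Hence (b) also covers deviations to feedback or history dependent strategies.

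\section{The non-cooperative game: a Markov folk theorem}
Call $V\in C^1(H^1;\R^N)$ \emph{regular} if its \emph{prices} $q_j:=-\nabla V_j$, with gradients taken for the $L^2$ pairing, are continuous from $H^1$ to $H^1$, and $q_j(p)(x)\in P$ for $p\in K$ and $x\in\overline{M_j}$. The \emph{own price} $\tau^V(p)$ is the function on $M$ equal to $q_j(p)$ on $M_j$. At the state $p$, such a $V$ defines the static game
\begin{equation}\label{g}
g_j^V(p,n):=\int_{M_j}U(x,n)\,dx-D_j(p)-\ip{q_j(p)}{\A(p)+n}-\rho_jV_j(p).
\end{equation}
The profile $\phi^V(p):=\nu(\tau^V(p))$ consists of dominant strategies of this game. The Hamilton--Jacobi system of the differential game says that the \emph{residual}
\[
E^V(p):=g^V(p,\phi^V(p))
\]
vanishes. We replace these $N$ equations by much weaker conditions.

\begin{Definition}
Let $\mathcal G(p)$ be the closed convex hull of the finite vectors $g^V(p,n)$, and let
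\[
\underline g_j(p):=\inf_{n_{-j}}g_j^V\big(p,(\phi_j^V(p),n_{-j})\big).
\]
We say that $V$ is \emph{feasible} if $0\in\mathcal G(p)$ for all $p\in K$, and \emph{individually rational} if $\underline g_j(p)\le0$ for all $p\in K$ and all $j$. These properties are \emph{strict} if $0\in\operatorname{int}\mathcal G(p)$, respectively $\underline g_j(p)<0$, throughout.
\end{Definition}

\begin{Theorem}\label{th:main}
Let $N\ge3$, let Assumption \ref{ass} hold, and let $V$ be regular.
\begin{enumerate}
\item[(i)] If $V$ is strictly feasible and strictly individually rational, then for every $\eps>0$ there is a continuous stationary MPE whose value is within $\eps$ of $V$ on all of $K$.
\item[(ii)] If $V$ is a uniform limit on $K$ of values of stationary MPE, then $V$ is feasible and individually rational.
\end{enumerate}
\end{Theorem}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

The equilibria in (i) are exact; $\eps$ measures only their distance from the target. Strict feasibility can be dropped when $V$ is the payoff of an interior policy, which may be efficient.

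\begin{Corollary}\label{cor:policy}
Let $V$ be regular and strictly individually rational. Suppose that for each $p\in K$ some profile $\psi$ with $\underline n<\psi<\overline n$ satisfies $g^V(p,\psi)=0$. Then the conclusion of Theorem \ref{th:main}(i) holds.
\end{Corollary}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

The proof adds to $V$ small, rapidly varying functions of the high spatial frequencies of $p$. These make two players very sensitive to an emission pattern in the territory of a third, who can then transfer utility at almost no cost. At each state, such transfers span at least a hyperplane $\mu^\perp\subset\R^N$. The remaining component $\mu\cdot g^V$ is cancelled by a real change in emissions. Feasibility provides this change. When $\mu$ is the $j$-th coordinate direction, player $j$ must play his best response, and individual rationality is needed as well. Iterating the construction removes the residual.

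\begin{Remark}
The iterates $V^m$ are smooth functions of finitely many averages of $p$, and $E^{V^m}\to0$ uniformly. Their feedbacks $\phi^{V^m}$ are Lipschitz, and they are exact equilibria for the damages $D_j+E_j^{V^m}$. Lipschitz continuity can be lost only in the limit.
\end{Remark}

\section{Pollution externalities: nonlinear decay and damages}\label{se:nonlinear}
We take the technology of BFFG. An input $i\ge0$ and an abatement effort $b\ge0$ give net emissions $n=i-\eta_0b^\vartheta$ and consumption $(A(x)-1)i-b$. Here $\eta_0\ge0$, $\vartheta\in(0,1)$, and $A$ is bounded and measurable with $\inf A>1$. The state depends only on $n$, and for given $n$ consumption is maximal at $b^*=((A-1)\eta_0\vartheta)^{1/(1-\vartheta)}$. Set $\underline n=b^*/(A-1)-\eta_0(b^*)^\vartheta$. With $\gamma_j>0$, $\gamma_j\ne1$, we obtain on $M_j$
\[
U(x,n)=\frac{\big((A-1)(n-\underline n)\big)^{1-\gamma_j}}{1-\gamma_j},\qquad
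\nu(x,\tau)=\underline n+(A-1)^{\frac{1-\gamma_j}{\gamma_j}}\tau^{-\frac1{\gamma_j}}.
\]
We impose the capacity $\overline n=\nu(\cdot,\tau_0)$, with $\tau_0>0$. Then Assumption \ref{ass}(iii) holds with $P=(\tau_0,\infty)$, and the capacity tends to infinity as $\tau_0\to0$. Let
\[
F(p)=v(x)p_x+f(x,p),\qquad D_j(p)=\int_{M_j}\Theta_j(x,p(x))\,dx.
\]
We assume that $v\in C^1(S^1)$, that $f,\partial_pf$ are continuous on $S^1\times\R$, and that $\Theta_j,\partial_p\Theta_j$ are continuous on $\overline{M_j}\times\R$. For some $c,C>0$ and $\varkappa\in[0,1]$ we require
\begin{equation}\label{growth}
-C\le\partial_pf\le-c,\qquad c(1+p_+)^\varkappa\le\partial_p\Theta_j\le C(1+p_+)^\varkappa.
\end{equation}
This allows advection, nonlinear decay, damages of quadratic growth, and nonconvex damages. Fix a bounded set $K_0\subset H^2$ of initial data. Let $K$ be the $H^1$ closure of the set of states reachable from $K_0$.

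\begin{Theorem}\label{th:nonlinear}
Let $\psi$ be a bounded measurable emission pattern on $M$ with $\inf(\psi-\underline n)>0$. Let $V^\psi(p_0)$ be the payoff vector from playing $\psi$ forever. For all discount rates there is $\tau_*>0$ with the following property. If $\tau_0<\tau_*$, then for every $\eps>0$ the game has a continuous stationary MPE whose value is within $\eps$ of $V^\psi$ on $K$.
\end{Theorem}
\begin{proof} See Appendix \ref{app:appl}. \end{proof}

For example, suppose that a planner maximizing a weighted sum of payoffs has an optimal steady state $(p^*,\psi)$ with $\psi$ as above. Starting from $p^*$, and for a large capacity, Markov equilibria give every player a payoff arbitrarily close to the one the planner gives him.

\section{Cooperation and border effects}
The game of BFFG is the case $f=-\delta(x)p$ and $\Theta_j=w_j(x)p$; we take $\delta$ and $w_j$ positive, as \eqref{growth} requires. Let the discount rate $\rho$ be common. Following BFFG, let $\alpha_j>0$ solve
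\[
(\rho+\delta)\alpha_j-\sigma\alpha_j''+(v\alpha_j)'=w_j\mathbf 1_{M_j}.
\]
Their open loop equilibrium is $n^o_j=\nu(\alpha_j)$, and the first best is $n^*=\nu(\sum_j\alpha_j)$. We only require the capacity not to bind at $n^o$, that is, $\tau_0<\min_j\min_{\overline{M_j}}\alpha_j$. Set
\[
\Gamma_j(n):=\int_{M_j}U(x,n)\,dx-\ip{\alpha_j}{n},\qquad\underline\Gamma_j:=\Gamma_j(n_j^o,\overline n_{-j}).
\]
Let $\mathcal F$ be the closed convex hull of the finite vectors $\Gamma(n)$.

\begin{Theorem}\label{th:linear}
For every $\rho>0$ and $p_0\in K$, the closure of the set of stationary MPE payoffs at $p_0$ is
\[
\Big\{\big(c_j/\rho-\ip{\alpha_j}{p_0}\big)_{j=1}^N:\ c\in\mathcal F,\ c_j\ge\underline\Gamma_j\text{ for all }j\Big\}.
\]
For each such $c$, the approximation can be made by continuous MPE, uniformly in $p_0\in K$.
\end{Theorem}
\begin{proof} See Appendix \ref{app:appl}. \end{proof}

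\begin{Corollary}\label{cor:border}
Suppose that $\Gamma_j(n^*)\ge\underline\Gamma_j$ for all $j$. For every $\eps>0$ there is a continuous stationary MPE such that every equilibrium path from every $p_0\in K$ satisfies
\[
\int_t^{t+1}\|n(s)-n^*\|_{L^2}^2\,ds\le\eps,\qquad\|p(t)-p^*(t)\|_{L^\infty}\le\eps\qquad\text{for all }t\ge0,
\]
where $p^*$ is the first best pollution path from $p_0$.
\end{Corollary}
\begin{proof} See Appendix \ref{app:appl}. \end{proof}

The hypothesis holds whenever the first best Pareto dominates the open loop equilibrium, for instance in symmetric games. It holds for arbitrary data once the capacity is large. If the data are homogeneous and the territories cover the circle up to their endpoints, then $n^*$ is constant in space. The equilibria of Corollary \ref{cor:border} then have an arbitrarily small border effect in mean square.

\section{Conclusion}
With three or more jurisdictions, stationarity and the Markov property restrict regular equilibrium values very little beyond feasibility and individual rationality. This gives existence in nonlinear spatial games. It also shows that a prediction of free riding needs a further selection principle, such as simplicity of the strategies or coarse observation of the stock. We leave open the case of two players, and the question whether the feedbacks in Theorem \ref{th:main} can be chosen Lipschitz.

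\appendix
\section*{Appendices}
Appendices \ref{app:packets}--\ref{app:stage} construct one step of the iteration. Appendix \ref{app:main} proves the results of Section 3, and Appendix \ref{app:appl} those of Sections 4 and 5.

\section{Notation and wave packets}\label{app:packets}
\subsection{Notation}
All estimates are uniform in $p\in K$, and we often omit this argument. The norm $\|\cdot\|$ is the supremum over $p\in K$ and, where relevant, over $x$. Phases range over $\T=\R/2\pi\mathbb Z$, and $[a]$ is the mean of $a$ over its phase. The standard basis of $\R^N$ is $(\bb_j)$. Fix a smooth $\beta:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. A \emph{zone} is a finite union of disjoint open intervals in $M$. It is \emph{full} if it meets every territory.

A \emph{cylindrical} function is a smooth function of finitely many variables $\ip{\xi}{p}$ with $\xi\in C^\infty(S^1)$. By the Stone--Weierstrass theorem these are dense in $C(K)$. Let $\Sm$ be the set of regular $V$ with cylindrical components. For a compact interval $I\subset P$, let $\Sm(I)$ consist of those whose own prices on $K$ lie in $I$. Constants said to depend on $I$ are computed on a fixed compact neighborhood of $I$ in $P$, which will contain all perturbed own prices.

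If $w$ is cylindrical, then $V-w$ has prices $q+\nabla w$, and
\begin{equation}\label{pert}
g_j^{V-w}(p,n)=g_j^V(p,n)-\ip{\nabla w_j}{\A(p)+n}+\rho_jw_j.
\end{equation}
For a \emph{shift} $h(x)$ of the own price, put
\[
\Delta^V(h):=g^V(p,\nu(\tau^V+h))-E^V.
\]
This is additive over shifts with disjoint supports, and it depends on $V$ only through the prices on $\supp h$. If $h$ is supported in $M_k$, then
\begin{equation}\label{Delta}
\Delta_j^V(h)=-\ip{q_j}{\nu(\tau^V+h)-\phi^V}\quad(j\ne k),\qquad|\Delta_k^V(h)|\le C\|h\|^2.
\end{equation}
The last bound follows from $\partial_\tau U(x,\nu)=\tau\nu_\tau$, and $C$ depends only on the range of $\tau^V$ and $\tau^V+h$ on $\supp h$.

\subsection{Wave packets}
Let $\chi_1,\dots,\chi_b$ be nonzero smooth functions with values in $[0,1]$ and disjoint supports, each contained in one territory. For an integer frequency $m$, the \emph{packets} with these envelopes, and their \emph{coordinates}, are
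\[
e_a:=\chi_a\cos(mx),\qquad y_a(p):=\lambda\ip{e_a}{p},\qquad\text{where }\lambda:=\sigma m^2.
\]
We write $\approx$ when the difference can be made arbitrarily small by the choice of the frequencies and of the smooth approximations below. \emph{These choices are always made after all other parameters of the step.} Differences of gradients are measured in the norm $|\zeta|_*:=\|\zeta\|_{L^\infty}+\sup_K|\ip{\zeta}{\A(p)}|$.

\begin{Lemma}\label{le:packets}
\begin{enumerate}
\item[]
\item[(i)] There is $y_*$, independent of $m$, with $|y_a|\le y_*$ on $K$. Moreover $\ip{e_a}{\A(p)}\approx-y_a$, and $\ip{e_a}{\phi^V}\approx0$ for each fixed $V\in\Sm$.
\item[(ii)] There are $C,c_0>0$, depending only on $I$ and the envelopes, such that the following holds for large $m$. For all $V\in\Sm(I)$ and $c\in C(K)$ with $\|c\|\le c_0$, there is $u\in C(K)$ with $\|u\|\le C\|c\|$ and $\ip{e_a}{\nu(\tau^V+ue_a)-\phi^V}=c$.
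\item[(iii)] Let $\xi_1,\dots,\xi_L\in C^\infty(S^1)$, which we call \emph{kernels}. Let $W:K\times\R^b\times\T^L\to\R^N$ be continuous together with its first derivatives in $(y,\theta)$. Then there is a cylindrical $w\approx0$ with
\[
\nabla w_j\approx\sum_a\partial_{y_a}W_j\,e_a+\sum_l\partial_{\theta_l}W_j\,\xi_l,
\]
where the right side is evaluated at $y=y(p)$ and $\theta_l=\lambda\ip{\xi_l}{p}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We have $y_a=-\sigma\ip{\cos mx}{(\chi_ap)''}$. The Fourier coefficients of $p,p',p''$ are bounded on $K$, hence so are those of $(\chi_ap)''$. Integration by parts gives
\[
\ip{e_a}{\A(p)}+y_a=\ip{\cos mx}{\sigma\chi_a''p-2\sigma(\chi_a'p)'+\chi_aF(p)}.
\]
The second entry ranges over a compact subset of $L^2$, as does $\chi_a\phi^V(p)$. Fourier coefficients tend to zero uniformly on such sets.

(ii) The left side vanishes at $u=0$ and is continuous in $(p,u)$. Its derivative in $u$ is $\int\nu_\tau e_a^2$, which is at most $-1/C$ for small $u$ and large $m$.

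(iii) Use mollification in $(y,\theta)$, a partition of unity on $K$, and the density of cylindrical functions. This approximates $W$ and its $(y,\theta)$-derivatives, uniformly on $K\times[-y_*,y_*]^b\times\T^L$, by a finite sum $\widetilde W=\sum_ic_i(p)W^i(y,\theta)$ with $c_i$ cylindrical and $W^i$ smooth. Put $w=\lambda^{-1}\widetilde W(p,y(p),\theta(p))$. Its gradient is the stated expression for $\widetilde W$, plus $\lambda^{-1}\sum_iW^i\nabla c_i\approx0$. By (i), $|e_a|_*$ is bounded in $m$, so we may replace $\widetilde W$ by $W$.
\end{proof}

\subsection{Two auxiliary functions}
For $r>0$ and $y\in\R^2$, let $R(y)=\varphi(|y|)y/|y|$. Here $\varphi$ is smooth, linear near $0$, has positive derivative on $[0,r)$, and equals $1$ on $[r,\infty)$. The matrix $\partial_yR$ never vanishes, and it is invertible for $|y|<r$. Put
\[
S(y,\theta):=R(y)\cdot(\cos\theta,\sin\theta),\qquad y^\circ:=\beta(|y|/r)\,y,\qquad y^\perp:=(-y_2,y_1).
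\]
Then $|y^\circ|\le2r$, $|\partial_\theta S|\le1$, and
\begin{gather}
\partial_yR\,(y-y^\circ)=0,\qquad\partial_\theta S=-\partial_yS\cdot y^\perp,\label{RS}\\
\partial_yS=0\iff|y|\ge r\ \text{ and }\ \theta-\arg y\in\pi\mathbb Z.\label{crit}
\end{gather}

\section{Small shifts of the own prices}\label{app:small}
A state dependent shift $u(p)\xi$ is in general not the gradient of a small function. We show that its effect on the residual can nevertheless be reproduced.

\begin{Definition}
Let $V\in\Sm$ and $Y\subset S^1$. We say that $\Delta\in C(K;\R^N)$ \emph{can be added to $V$ on $Y$ with error $\eps$} if for every $\eta>0$ there is $V'\in\Sm$, with prices $q'$, such that
\begin{gather*}
\|V'-V\|\le\eta,\qquad|q'-q|\le\eta\ \text{ outside }Y,\\
\|\tau^{V'}-\tau^V\|\le\eps,\qquad\|E^{V'}-E^V-\Delta\|\le\eps.
\end{gather*}
\end{Definition}

\begin{Lemma}\label{le:base}
Given $I$, there are $C,u_0>0$ with the following property. Let $V\in\Sm(I)$, $k\ne l$, and $\xi\in C_c^\infty(M_k)$ with $|\xi|\le1$. Let $O\subset M_l$ be open and nonempty. Suppose that $|q_l|\le B$ on $\supp\xi$, that $0<u_1\le u_0$, and that $u\in C(K)$ satisfies $\|u\|\le u_1$. Then $\Delta^V(u\xi)$ can be added to $V$ on $O\cup\supp\xi$ with error $C(1+B)u_1$.
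\end{Lemma}
\begin{proof}
For $|s|\le1$ write $\Delta(s)=\Delta^V(su\xi)$ and
\[
d_0=\ip{\xi}{\A(p)+\phi^V},\qquad d_1(s)=\ip{\xi}{\nu(\tau^V+su\xi)-\phi^V}.
\]
Choose $u_0$ so that $|d_1|\le1/2$. Take one packet $e$, with envelope $\chi$ supported in $O$ and coordinate $y$. We choose a small $\alpha>0$ and then a small $\kappa>0$, both depending on $V$.

By periodic averaging, uniformly in $(p,\theta)$ by equicontinuity,
\[
\ip{e}{\nu(\tau^V+\alpha\sin\theta\,e)}\approx\ell(p,\theta):=\frac1{2\pi}\int_O\!\int_\T\chi\cos t\;\nu(x,\tau^V+\alpha\sin\theta\,\chi\cos t)\,dt\,dx.
\]
The function $\ell$ is continuous and strictly decreasing in $\sin\theta$, so its level sets in $\theta$ are finite. By compactness,
\begin{equation}\label{thin}
\sup_{p\in K,\,c\in\R}\big|\{\theta:|\ell(p,\theta)-c|\le t\}\big|\to0\qquad\text{as }t\to0.
\end{equation}
Define the following functions of $(p,y,\theta)$:
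\begin{gather*}
z=\ell-y+\kappa d_0,\qquad s=\beta(z/\kappa),\qquad d=z+\kappa d_1(s),\\
a_l=\alpha\sin\theta,\qquad a_k=\frac{us}{\kappa},\qquad a_j=\frac{\Delta_j(s)-\Delta_j(1)}{d}\quad(j\ne k,l),
\end{gather*}
with $a_j=0$ where $|z|\le\kappa$. Since $|d|\ge|z|/2$ for $|z|\ge\kappa$, the vector $a$ is continuous. For $j\ne l$ we have $|\kappa a_j|\le C_V\min(1,\kappa/|z|)$. Thus $\kappa a$ is bounded, and \eqref{thin} gives $[s]\to0$ and $\kappa[a]\to0$ uniformly as $\kappa\to0$.

Let $\tilde a$ be a close mollification of $a$ in $(y,\theta)$, and let $\omega$ be large. Apply Lemma \ref{le:packets}(iii), with kernel $\omega\kappa\xi$, to
\[
W=\int_0^y[\tilde a](p,y')\,dy'+\frac1\omega\int_0^{\omega y+\theta}(\tilde a-[\tilde a])(p,y,\theta')\,d\theta'.
\]
We obtain $w\approx0$ with
\[
\nabla w\approx a\,e+\kappa(a-[a])\,\xi.
\]
Here and below, the functions of $(p,y,\theta)$ are evaluated at $y(p)$ and at the phase $\theta^*=\omega y(p)+\theta(p)$. For $V'=V-w$,
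\[
\tau^{V'}\approx\tau^V+\alpha\sin\theta^*\,e+u(s-[s])\xi.
\]
Consequently, with $o(1)$ referring to $\kappa\to0$,
\[
\ip{\nabla w}{\A(p)+\phi^{V'}}\approx a(\ell-y)+\kappa(a-[a])\big(d_0+d_1(s-[s])\big)=a\,d+o(1).
\]
By \eqref{pert},
\[
E^{V'}-E^V\approx\Delta(s)-a\,d+O(\alpha)+o(1),
\]
where $O(\alpha)$ may depend on $V$ but not on $\kappa$. For $j\ne k,l$ we have $\Delta_j(s)-a_jd=\Delta_j(1)$. For the other two players, $|a_kd|\le3u_1$ and $a_ld=O(\alpha)$, while \eqref{Delta} gives $|\Delta_k|\le Cu_1^2$ and $|\Delta_l|\le CBu_1$. The claim follows.
\end{proof}

\begin{Remark}\label{rm:successive}
Lemmas \ref{le:base} and \ref{le:small} will be applied successively to the terms of a shift $\sum_au_a\xi_a$, on pairwise disjoint sets $Y_a\supset\supp\xi_a$. Each application changes the prices on the other sets arbitrarily little. It therefore changes the remaining terms $\Delta(u_a\xi_a)$, and the quantities bounded by $B$, arbitrarily little. So $\Delta^V(\sum_au_a\xi_a)$ can be added, and the errors add up.
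\end{Remark}

The next lemma needs no bound on the other players' prices on $\supp\xi$. The effect $\Delta^V(u\xi)$ may therefore be large.

\begin{Lemma}\label{le:small}
Given $I$, a full zone $O$ and $B,\eps>0$, there is $u_1>0$ with the following property. Let $V\in\Sm(I)$, and let $\xi\in C_c^\infty(M_k)$ satisfy $|\xi|\le1$ and $\supp\xi\cap O=\emptyset$. Suppose that $|q|\le B$ on $O$ and $|\ip{\xi}{\A(p)+\phi^V}|\le B$. If $u\in C(K)$ and $\|u\|\le u_1$, then $\Delta^V(u\xi)$ can be added to $V$ on $O\cup\supp\xi$ with error $\eps$.
\end{Lemma}
\begin{proof}
For each $j\ne k$, take a pair of packets $e^j$ in $O$, in a territory other than $M_j$ and $M_k$. This is possible because $N\ge3$. Let $y^j\in\R^2$ be their coordinates. We choose $r$, then $u_1$, then $\Lambda$. The constants $C$ and $O(\cdot)$ depend only on $I,O,B$. The constant $C_r\ge1$ may also depend on $r$.

The product $\Pi(y,\theta)=\prod_{j\ne k}|\partial_yS(y^j,\theta)|^2$ vanishes for only finitely many $\theta$, by \eqref{crit}. So $s:=1-\Pi/[\Pi]$ is smooth, and $[s]=0$. Apply Lemma \ref{le:packets}(iii), with kernel $r\xi$, to
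\[
W_j=\Lambda S(y^j,\theta)\quad(j\ne k),\qquad W_k=\frac{u}{r}\int_0^\theta s(y,\theta')\,d\theta'.
\]
This gives
\[
\nabla w_j\approx\Lambda\big(\partial_yS\cdot e^j+r\,\partial_\theta S\,\xi\big),\qquad\nabla w_k\approx us\,\xi+\sum_{j\ne k}\partial_{y^j}W_k\cdot e^j.
\]
The coefficients in $\nabla w_k$ are bounded by $C_ru_1$, and we require $C_ru_1\le r$. No packet occurs in the gradient of the player in whose territory it lies. Hence $V'=V-w$ has $\tau^{V'}\approx\tau^V+us\xi$, and $d':=\ip{\xi}{\A(p)+\phi^{V'}}$ satisfies $|d'|\le C$.

Write $\Delta(s)=\Delta^V(su\xi)$ and
\[
X^j:=\big(\Delta_j(s)-\Delta_j(1)\big)\frac{\partial_yS(y^j,\theta)}{|\partial_yS(y^j,\theta)|^2}.
\]
The first factor is bounded by a multiple of $\Pi$. So $X^j$ extends continuously by zero, and its bound does not depend on $\Lambda$. Take $\Lambda$ with $|X^j|\le r\Lambda$. Since $\ip{e^j}{\A(p)+\phi^{V'}}\approx-y^j$, Lemma \ref{le:packets}(ii) gives a shift $h=\sum_au_ae_a$, with $\|u_a\|\le Cr$, such that $n=\nu(\tau^{V'}+h)$ satisfies
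\[
\ip{e^j}{\A(p)+n}=-\big(y^j-(y^j)^\circ\big)+rd'(y^j)^\perp+X^j/\Lambda.
\]
By \eqref{RS}, for $j\ne k$,
\[
\ip{\nabla w_j}{\A(p)+n}\approx\partial_yS\cdot X^j=\Delta_j(s)-\Delta_j(1).
\]
The quantities $\ip{\nabla w_k}{\A(p)+n}$, $\Delta_k(s)$ and $\Delta_k(1)$ are $O(r)$. Since $|q|\le B$ on $O$, we also have $g^V(p,n)\approx E^V+\Delta(s)+O(r)$. Thus \eqref{pert} yields
\[
E^{V'}+\Delta^{V'}(h)=g^{V'}(p,n)=E^V+\Delta(1)+O(r).
\]
Finally, $|q_k'|\le B+1$ on $O$, and no packet lies in $M_k$. So Lemma \ref{le:base} applies to each $u_ae_a$, with player $k$ in the role of $l$ and with disjoint open subsets of $O\cap M_k$. It adds $\Delta^{V'}(h)$ to $V'$ with total error $O(r)$. It remains to take $r$ small.
\end{proof}

\section{Reduction of the residual}\label{app:stage}
\begin{Proposition}\label{pr:stage}
Let $V\in\Sm(I)$. Let $Z$ be a zone and $O$ a full zone disjoint from $Z$. Let $\eps,h_*>0$ and $0<\kappa\le1/4$. Suppose that for every $p\in K$ and every unit vector $\mu\in\R^N$ there is a measurable shift $h$, vanishing outside $Z$, such that
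\begin{equation}\label{hyp}
\begin{gathered}
|h|\le h_*,\qquad\tau^V+h\in I,\qquad|\mu\cdot(E^V+\Delta^V(h))|<\eps,\\
h=0\ \text{ on }M_i\ \text{ if }\mu_i^2>1-2\kappa.
\end{gathered}
\end{equation}
Then for every $\eta>0$ there is $V'\in\Sm$ with $\|V'-V\|\le\eta$, $\|E^{V'}\|\le2\eps$, and
\begin{gather*}
|q'-q|\le2Nh_*/\sqrt\kappa\ \text{ on }Z,\qquad|q'-q|\le\eta\ \text{ outside }Z\cup O,\\
|\tau^{V'}-\tau^V|\le\eta\ \text{ outside }Z.
\end{gather*}
\end{Proposition}
\begin{proof}
We may assume that the closed $\eta(2+h_*)$-neighborhood of $I$ lies in $P$.

\emph{Step 1: a continuous choice of shifts.} The conditions depend only on $\pm\mu$, so we work on the compact space $K\times\mathbb{RP}^{N-1}$. At a given point, approximation in measure and truncation allow us to take $h$ continuous with compact support in $Z$. On a neighborhood of that point the same $h$ satisfies
\begin{equation}\label{hyp2}
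\begin{gathered}
|h|\le h_*,\qquad\operatorname{dist}(\tau^V+h,I)<\eta,\qquad|\mu\cdot(E^V+\Delta^V(h))|<\eps,\\
h=0\ \text{ on }M_i\ \text{ if }\mu_i^2\ge1-\kappa.
\end{gathered}
\end{equation}
Take a finite cover by such neighborhoods, with shifts $h^a$ and a subordinate partition of unity $(\omega_a)$. Cut $\T$ into consecutive arcs of lengths $2\pi\omega_a(p,\mu)$, and mollify their indicator functions to obtain $\iota_a(p,\mu,\cdot)$. The shift $\sum_a\iota_a(p,\mu,Lx)h^a(x)$ is pointwise a convex combination of those $h^a$ with $\omega_a>0$. Let the integer $L$ tend to infinity, and then let the mollification vanish. By periodic averaging, the value of $\Delta^V$ at this shift tends to $\sum_a\omega_a\Delta^V(h^a)$, uniformly by equicontinuity. We thus obtain a shift satisfying \eqref{hyp2} that is jointly continuous in $(p,\mu,x)$.

Now cut $Z$ into short intervals. On the $l$-th interval, replace the shift by its value $h_l(p,\mu)$ at the midpoint, times a smooth function $0\le\xi_l\le1$ supported in the interval and equal to $1$ on most of it. Then
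\[
h(p,\mu)=\sum_lh_l(p,\mu)\,\xi_l
\]
still satisfies \eqref{hyp2}. Let $M_{i(l)}$ be the territory containing $\supp\xi_l$.

\emph{Step 2: the perturbation.} We use two families of packets in $O$, each with its own frequency, all with disjoint supports.
\begin{itemize}
\item For each $i<j$, take two packets outside $M_i\cup M_j$, with coordinates $y^{ij}\in\R^2$.
\item For each $l$ and each $j\ne i(l)$, take two packets outside $M_{i(l)}\cup M_j$, with coordinates $z^{lj}\in\R^2$.
\end{itemize}
For each packet we also reserve a full zone in $O$; these zones are disjoint from each other and from all the packets. These choices fix the cube $[-y_*,y_*]^b$ in which $(y,z)$ ranges. We next choose $r$ small, and then $\Lambda$ large.

Put $W^1(y)=\sum_{i<j}\big(R_1(y^{ij})\bb_i+R_2(y^{ij})\bb_j\big)$. The space of $\mu$ with $\mu^\top\partial_yW^1=0$ has dimension at most one. Indeed, a two dimensional subspace projects onto some coordinate plane $(i,j)$, and this would force $\partial_yR(y^{ij})=0$. Let $\Sigma$ be the compact set of $y$ in the cube for which this space is a line $\R\mu(y)$, with $|\mu(y)|=1$. The map $y\mapsto\pm\mu(y)$ has closed graph, so it is continuous. Since $\mathbb{RP}^{N-1}$ is a compact manifold, the map extends continuously to a neighborhood of $\Sigma$. Take a continuous cutoff $0\le\chi_0\le1$, supported in this neighborhood and equal to $1$ on $\Sigma$. With $i=i(l)$ and $\mu=\mu(y)$, set
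\[
A^{lj}(p,y):=\chi_0(y)\,h_l(p,\mu)\,\frac{\mu_j(\mu_j\bb_i-\mu_i\bb_j)}{1-\mu_i^2}\qquad(j\ne i),
\]
extended by zero where $\chi_0h_l$ vanishes. It is even in $\mu$, and it is continuous by the last condition in \eqref{hyp2}. We have $\mu\cdot A^{lj}=0$ and $|A^{lj}|\le h_*/\sqrt\kappa$. The components $A^{lj}_i$, $j\ne i$, have a common sign and sum to $\chi_0h_l$.

Choose a smooth $T_0:\T\to\R$ with $-\eta\le T_0'\le1$ and $T_0'(0)=T_0'(\pi)=1$, where we assume $\eta\le1$. Put
\begin{gather*}
T(z,\theta)=\big(1-\beta(2|z|/r)\big)T_0(\theta-\arg z),\\
W^2=\sum_l\sum_{j\ne i(l)}\Big(A^{lj}(p,y)\,T(z^{lj},\theta_l)+h_*S(z^{lj},\theta_l)\,\bb_j\Big).
\end{gather*}
By \eqref{RS} and \eqref{crit},
\begin{equation}\label{ST}
\partial_zS=0\quad\Longrightarrow\quad\partial_\theta S=0\ \text{ and }\ \partial_\theta T=1.
\end{equation}
Apply Lemma \ref{le:packets}(iii) to $\Lambda W^1$. This fixes the continuous function $y(p)$. Then apply it to $\Lambda W^2(p,y(p),z,\theta)$, with the second family of packets and the kernels $\xi_l/\Lambda$. The sum $w\approx0$ of the two resulting functions satisfies
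\[
\nabla w\approx\Lambda Q\,e+\sum_l\partial_{\theta_l}W^2\,\xi_l,\qquad Q:=(\partial_yW^1,\partial_zW^2),
\]
where $e$ is the column of all the packets. No packet in $M_k$ occurs in $\nabla w_k$. Therefore
\[
\tau^{V-w}\approx\tau^V+\hat h,\qquad\hat h:=\sum_l\sum_{j\ne i(l)}A^{lj}_{i(l)}\,\partial_\theta T(z^{lj},\theta_l)\,\xi_l.
\]
At each point, $\hat h$ is zero or a multiple of $h(p,\mu(y))$ by a factor in $[-\eta,1]$. So the own prices of $V-w$ lie in the neighborhood of $I$ fixed at the start. On $Z$ we have $|\nabla w|<2Nh_*/\sqrt\kappa$, and outside $Z\cup O$ we have $\nabla w\approx0$.

\emph{Step 3: the remaining error is close to the range of $Q$.} Let $\hat n=\nu(\tau^V+\hat h)$ and
\[
G:=g^V(p,\hat n)-\sum_l\partial_{\theta_l}W^2\,\ip{\xi_l}{\A(p)+\hat n}.
\]
Regard $G$ and $Q$ as continuous functions of independent variables $(p,y,z,\theta)$ in a compact set. As such they depend neither on $\Lambda$ nor on the frequencies.

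Suppose that $|\mu|=1$ and $\mu^\top Q=0$. The first block gives $y\in\Sigma$ and $\mu=\pm\mu(y)$. Hence $\mu\cdot A^{lj}=0$, and the second block gives $\mu_j\partial_zS(z^{lj},\theta_l)=0$. For each $(l,j)$, either $\mu_j=0$ and then $A^{lj}=0$, or \eqref{ST} applies. It follows that $\hat h=h(p,\mu)$ and that $\mu\cdot\partial_{\theta_l}W^2=0$ for all $l$. So $|\mu\cdot G|<\eps$ by \eqref{hyp2}.

Thus $G$ is everywhere at distance less than $\eps$ from the range of $Q$. The inequality $|G-QX|<\eps$ is convex in $X$ and open in the other variables. A partition of unity gives a continuous solution $X$. Take $\Lambda$ with $|X|\le r\Lambda$.

\emph{Step 4: cancellation.} Write $\mathbf y=(y,z)$, and define $\mathbf y^\circ$ pair by pair. Since $R$, $S$ and $T$ are constant along rays outside the disc of radius $r$, we have $Q(\mathbf y-\mathbf y^\circ)=0$. Also $\ip{e}{\A(p)+\phi^{V-w}}\approx-\mathbf y$. By Lemma \ref{le:packets}(ii) there is a shift $h'=\sum_au_ae_a$, with $\|u_a\|\le Cr$, such that $n=\nu(\tau^{V-w}+h')$ satisfies
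\[
\ip{e}{\A(p)+n}=-(\mathbf y-\mathbf y^\circ)+X/\Lambda.
\]
By \eqref{pert},
\[
E^{V-w}+\Delta^{V-w}(h')=g^{V-w}(p,n)\approx G-QX+O(r).
\]
Here $C$ and $O(r)$ depend on $V$ and the envelopes, but not on $r$ or $\Lambda$.

Now apply Lemma \ref{le:small} to each $u_ae_a$, using its reserved zone. The hypotheses hold with $B=1+y_*+\|q\|$. The number of packets, the zones, the price interval and $B$ were all fixed before $r$. So, for small $r$, we can add $\Delta^{V-w}(h')$ to $V-w$ on $O$ with total error less than $\min(\eps,\eta)/2$, and the term $O(r)$ is less than $\eps/4$. The result is the required $V'$.
\end{proof}

\section{Proofs of the results of Section 3}\label{app:main}
Let $V$ be regular. Composing $V$ with Fourier projections and mollifying gives elements of $\Sm$ that converge to $V$ uniformly on $K$, with prices converging in $H^1$ uniformly on $K$. The games \eqref{g} then converge uniformly in $(p,n)$. The chain rule for cylindrical functions passes to the limit. Hence, along any solution of \eqref{SE},
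\begin{multline}\label{chain}
\int_0^Te^{-\rho_jt}g_j^V(p,n)\,dt\\
=\int_0^Te^{-\rho_jt}\Big(\int_{M_j}U\,dx-D_j\Big)dt+e^{-\rho_jT}V_j(p(T))-V_j(p_0).
\end{multline}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
\emph{Step 1: an arbitrarily small residual.} Truncating a profile between $\nu(\max I)$ and $\nu(\min I)$ gives a profile $\nu(\tau)$ with $\tau$ valued in $I$. As $I$ increases to $P$, finite payoffs converge, by concavity and dominated convergence. By the strict hypotheses and compactness, there are therefore $c>0$ and a compact interval $I\subset P$, containing the own prices of $V$ in its interior, such that for every $p\in K$:
\begin{itemize}
\item[(F)] for each unit $\mu$, some $I$-valued $\tau$ has $\mu\cdot g^V(p,\nu(\tau))>c$;
\item[(R)] for each $j$, some $I$-valued $\tau$ equal to $\tau^V$ on $M_j$ has $g_j^V(p,\nu(\tau))<-c$.
\end{itemize}
Take a full zone $Y$ of small measure, and pairwise disjoint full zones $Z,O_1,O_2,\dots$ inside $Y$. Put $Z_0=M\setminus\overline Y$.

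Approximate $V$ by $\widetilde V\in\Sm$ as above. Its prices lie in a finite dimensional space. For each $k$, choose orthonormal functions $\zeta_{kj}\in C_c^\infty(Z\cap M_k)$, $j\ne k$, orthogonal to this space. For a small $s_0>0$, put $V_j^0=\widetilde V_j-s_0\sum_{k\ne j}\ip{\zeta_{kj}}{p}$. Then
\begin{equation}\label{nondeg}
\ip{q_i^0}{\zeta_{kj}}=s_0\mathbf 1_{\{i=j\}}\qquad(i,j\ne k).
\end{equation}
If $Y$, $s_0$ and the approximation error are small, then (F) and (R) hold for $V^0$, with $c/2$ and with $\tau=\tau^{V^0}$ outside $Z_0$. In (F) for $\mu=\bb_j$ we may also take $\tau=\tau^{V^0}$ on $M_j$, since this only raises $g_j$.

Apply the intermediate value theorem on the segment joining the prices chosen for $\mu$ and $-\mu$, using (R) for $-\bb_j$. For each $(p,\mu)$ we obtain a shift $h$ on $Z_0$ with $\mu\cdot(E^{V^0}+\Delta^{V^0}(h))=0$, and $h$ vanishes on $M_j$ if $\mu=\pm\bb_j$. Given $\eps_1>0$, for small $\kappa$ the shift chosen for $\bb_j$ satisfies \eqref{hyp} with $\eps_1/2$ whenever $\mu_j^2>1-2\kappa$. Proposition \ref{pr:stage}, applied on $Z_0$ and $O_1$, now gives $V^1\in\Sm$ with
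\[
\|E^{V^1}\|\le\eps_1,\qquad\|V^1-V^0\|\le\eta_1,\qquad|q^1-q^0|\le\eta_1\ \text{ on }Z.
\]
Here $\eps_1$ and $\eta_1$ are arbitrary, and are chosen after $s_0$.

\emph{Step 2: iteration.} There are $c_1,C_1>0$, depending only on $V^0$ and the $\zeta_{kj}$, with the following property. If $V'\in\Sm$, $|q'-q^0|\le c_1$ on $Z$ and $\|E^{V'}\|\le\eps'\le c_1$, then for each $p$ and $i$ there is a shift $h$ supported in $Z\setminus M_i$ with
\[
|h|\le C_1\eps',\qquad|E^{V'}+\Delta^{V'}(h)|\le C_1\eps'^2.
\]
To see this, choose $k(j)\notin\{i,j\}$ for each $j$, and let $h=\sum_ja_j\zeta_{k(j)j}/\nu_\tau(\cdot,\tau^{V'})$ with $a\in\R^N$. By \eqref{Delta} and Taylor's formula, $\Delta^{V'}(h)=-Ha+O(|a|^2)$. By \eqref{nondeg}, the matrix $H$ is within $s_0/2$ of $s_0\,\mathrm{Id}$ when $c_1$ is small. Take $a=H^{-1}E^{V'}$.

At most one $i$ has $\mu_i^2>1/2$. So if $C_1\eps'<1/4$, then \eqref{hyp} holds with $\kappa=1/4$, $h_*=C_1\eps'$ and tolerance $\eps'/4$. Put $\eps_m=2^{1-m}\eps_1$. Applying Proposition \ref{pr:stage} on $Z$ and $O_{m+1}$, we obtain $V^{m+1}$ from $V^m$ with
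\begin{gather*}
\|E^{V^{m+1}}\|\le\eps_{m+1},\qquad\|V^{m+1}-V^m\|\le\eta_{m+1},\\
|q^{m+1}-q^m|\le4NC_1\eps_m\ \text{ on }Z,\qquad|\tau^{V^{m+1}}-\tau^{V^m}|\le\eta_{m+1}\ \text{ outside }Z.
\end{gather*}
The induction continues indefinitely if $\eps_1\le c_1$, $C_1\eps_1<1/4$ and $\eta_1+8NC_1\eps_1\le c_1$. Choose the $\eta_m$ successively so that $\sum_m\eta_m$ is small, the own prices stay in one compact subset of $P$, and $\|q^m\|\sum_{i>m}\eta_i\to0$.

Then $V^m$ converges uniformly to some $V^\infty$, as close to $V$ as we wish. The feedbacks $\phi^m:=\phi^{V^m}$ converge uniformly to a continuous $\phi:K\to L^\infty$. Although the prices $q^m$ need not converge, we have
\begin{equation}\label{cross}
\sup_{p\in K}\int_{S^1}|q^m|\,|\phi-\phi^m|\,dx\to0.
\end{equation}
Indeed, on $Z$ the prices are uniformly bounded, and outside $Z$ we have $|\phi-\phi^m|\le C\sum_{i>m}\eta_i$.

\emph{Step 3: verification.} By \eqref{cross}, $g^{V^m}(p,\phi(p))\to0$ uniformly. Since $\phi_j^m$ is dominant in the game $g^{V^m}$, we also have, uniformly in $p$ and $n_j$,
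\[
g_j^{V^m}\big(p,(n_j,\phi_{-j})\big)\le g_j^{V^m}\big(p,(\phi_j^m,\phi_{-j})\big)\to0.
\]
Insert these in \eqref{chain} for $V^m$, and let $T\to\infty$ and then $m\to\infty$. Every closed loop solution gives $J=V^\infty(p_0)$, and every solution under a deviation of $j$ gives $J_j\le V_j^\infty(p_0)$.

It remains to show that solutions exist. Freeze the feedbacks on time intervals of length $1/m$. By Assumption \ref{ass}(ii), the resulting trajectories exist and stay in $K$. They are uniformly Lipschitz in $H^{-1}$, and the $H^{-1}$ and $H^1$ topologies agree on $K$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $H^1$, locally uniformly in time. The limit is a solution, because $F$ and $\phi$ are continuous. This argument applies with or without a deviation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Fix $p_0$. For small $T$, take an MPE whose value is within $T^2$ of $V$. As $T\to0$, all trajectories from $p_0$ stay uniformly close to $p_0$ in $H^1$ on $[0,T]$. So replacing $p(t)$ by $p_0$ changes $g^V$ by $o(1)$.

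The continuation of an equilibrium path is an equilibrium path. Hence \eqref{chain} gives $|\int_0^Te^{-\rho_jt}g_j^V\,dt|\le2T^2$ along such a path. Since $g_j^V$ is bounded above, $\int_0^T|g_j^V|\,dt=O(T)$, and removing the discount factor costs $O(T^2)$. Therefore $T^{-1}\int_0^Tg^V(p_0,n(t))\,dt\to0$. These averages lie in $\mathcal G(p_0)$, so $V$ is feasible.

Next let player $j$ play $\phi_j^V(p_0)$ until time $T$, and his equilibrium strategy afterwards. Definition \ref{def:MPE} and \eqref{chain} give $\int_0^Te^{-\rho_jt}g_j^V\,dt\le2T^2$. Here $g_j^V\ge\underline g_j(p_0)-o(1)$, so $\underline g_j(p_0)\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:policy}]
The function $\gamma(p,\mu)=\sup_n\mu\cdot g^V(p,n)$, with the supremum over profiles with finite payoffs, is lower semicontinuous and nonnegative. If $\mu_k<0$, then $\mu\cdot g^V$ is strictly convex in $n_k$. The interior profile $\psi$ then cannot maximize it, so $\gamma>0$. Hence $\gamma$ has a positive minimum on the compact set where $p\in K$, $|\mu|=1$ and $\sum_j\mu_j\le0$.

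Replacing each $V_j$ by $V_j-s/\rho_j$ adds $s\sum_j\mu_j$ to $\gamma$, and adds $s$ to the continuous functions $\underline g_j$. For small $s>0$, the new function is therefore strictly feasible and strictly individually rational. Apply Theorem \ref{th:main}(i).
\end{proof}

\section{Proofs of the results of Sections 4 and 5}\label{app:appl}
Let $\mathcal L=\sigma\partial_x^2+v\partial_x$. We use the comparison principle and the usual smoothing estimates for parabolic equations on $S^1$. In particular, $e^{t\mathcal L}$ is positive, preserves constants, is bounded on $L^1$ uniformly in $t$, and for $t\ge1$ has a kernel between two positive constants. The map $F:H^1\to L^2$ is $C^1$ and globally Lipschitz. So solutions are unique, global, and $C^1$ in the initial datum (Henry, 1981, Chapter 3).

\begin{proof}[Proof of Theorem \ref{th:nonlinear}]
\emph{The state space.} By comparison with constants, the reachable states are bounded in $L^\infty$, with a lower bound independent of $\tau_0$. By smoothing they are bounded in $H^1$, so $F(p)+n$ is bounded in $L^2$. Duhamel's formula gives $|\hat p_k(t)|\le|\hat p_k(0)|+C/(\sigma k^2)$ for $k\ne0$. The closure $K$ is invariant by continuous dependence. Thus Assumption \ref{ass} holds for every $\tau_0>0$.

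\emph{The prices.} From now on the constants do not depend on $\tau_0$. Let $p(t)$ be the path from $p_0$ under $\psi$, and let $\mathcal U(t)$ be the derivative of $p_0\mapsto p(t)$. On nonnegative functions, comparison gives
\begin{equation}\label{comp}
e^{-Ct}e^{t\mathcal L}\le\mathcal U(t)\le e^{-ct}e^{t\mathcal L}.
\end{equation}
Differentiating $V^\psi$ gives
\[
q_j(p_0)=\int_0^\infty e^{-\rho_jt}\,\mathcal U(t)^*\big(\mathbf 1_{M_j}\partial_p\Theta_j(\cdot,p(t))\big)\,dt.
\]
The adjoint evolution contracts $L^1$, so smoothing bounds the norm of $\mathcal U(t)^*:L^\infty\to H^1$ by $C(1+t^{-1/2})$. The coefficients of the adjoint equation depend continuously on $p_0$. By dominated convergence, $q_j:H^1\to H^1$ is continuous.

By the mean value theorem, $p(t)$ is the sum of the bounded path starting at $0$ and the image of $p_0$ under an operator that also satisfies \eqref{comp}. For $p_0\in K$, using the lower bound on $K$, we get
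\[
\|p(t)\|_{L^1}\le C(1+\|p_0\|_{L^1})\quad(t\ge0),\qquad p(t)\ge c\|p_0\|_{L^1}-C\quad(1\le t\le2).
\]
Put $\omega=(1+\|p_0\|_{L^1})^\varkappa$. Then \eqref{growth}, \eqref{comp} and Jensen's inequality yield
\[
q_j(p_0)\ge c\,\omega\ \text{ on }S^1,\qquad\int_{S^1}q_j(p_0)\,dx\le C\omega.
\]
For small $\tau_0$, the function $V^\psi$ is therefore regular, and $\psi$ is an interior profile.

\emph{Individual rationality.} By \eqref{chain} and continuity, $g^{V^\psi}(p_0,\psi)=0$. Hence
\[
\underline g_j(p_0)=\int_{M_j}\Big(\max_n\{U(x,n)-q_jn\}-U(x,\psi)+q_j\psi\Big)dx-\int_{M\setminus M_j}q_j(\overline n-\psi)\,dx.
\]
Since $q_j\ge c$, the first integrand is at most $C(1+q_j)$. So
\[
\underline g_j(p_0)\le\omega\big(C-c\inf_M(\overline n-\psi)\big),
\]
which is negative for small $\tau_0$. Corollary \ref{cor:policy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
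For $c\in\R^N$, the function $V_j^c(p)=c_j/\rho-\ip{\alpha_j}{p}$ is regular, and $g^{V^c}=\Gamma-c$. By \eqref{chain}, every play satisfies the identity of BFFG,
\begin{equation}\label{static}
J_j+\ip{\alpha_j}{p_0}=\int_0^\infty e^{-\rho t}\,\Gamma_j(n(t))\,dt.
\end{equation}
So each equilibrium payoff is $V^c(p_0)$ for some $c\in\mathcal F$. The deviation $n_j\equiv n_j^o$ shows that $c_j\ge\underline\Gamma_j$.

Conversely, Theorem \ref{th:main}(i) applies to $V^c$ if $c\in\operatorname{int}\mathcal F$ and $c_j>\underline\Gamma_j$ for all $j$. The set $\mathcal F$ has nonempty interior: if $\mu\cdot\Gamma$ is constant, strict concavity of $U$ forces $\mu=0$. Moreover $\Gamma_j(n^o)>\underline\Gamma_j$ for all $j$. By convexity such vectors $c$ exist, and they are dense in $\{c\in\mathcal F:c\ge\underline\Gamma\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:border}]
Take an MPE whose value is within $\eps'$ of $V^c$, with $c=\Gamma(n^*)$. On the bounded range of emissions $U$ is uniformly concave, so for some $c'>0$,
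\[
\sum_j\Gamma_j(n^*)-\sum_j\Gamma_j(n)\ge c'\|n-n^*\|_{L^2}^2.
\]
Applying \eqref{static} to the continuation from $p(t)$ gives $\int_t^{t+1}\|n-n^*\|_{L^2}^2\,ds\le C\eps'$ for every $t$. The norm of $e^{s(\mathcal L-\delta)}:L^2\to L^\infty$ is at most $C(1+s^{-1/4})e^{-s\min\delta}$. Duhamel's formula and the Cauchy--Schwarz inequality on unit intervals give $\|p(t)-p^*(t)\|_{L^\infty}\le C\sqrt{\eps'}$. Take $\eps'$ small.
\end{proof}

\end{document}
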